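# Limit pretrees from pseudo-orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutanguha proved that every free group automorphism is represented by an expanding automorphism of a real pretree whose loxodromic elements are exactly the exponentially growing ones. We give a short proof of the full, relative form of this theorem. The pretree is defined in one step: its points are pseudo-orbits of the automorphism in a simplicial tree, and two pseudo-orbits are identified if they diverge at most polynomially. No limit $\mathbb R$-trees or blow-ups are used.

## 1. Statement and context

We use the definitions of [M1]. A *pretree* is a nonempty set with subsets $[p,q]=[q,p]\supset\{p,q\}$, called closed intervals, such that:

- (thin) $[p,r]\subset[p,q]\cup[q,r]$;
- (linear) if $r\in[p,q]$ and $q\in[p,r]$, then $q=r$.

It is *real* if every closed interval is isomorphic to a closed interval of $\mathbb R$. An *arc* is a nondegenerate convex set, any three points of which lie in a closed interval. A *direction* at a nonempty set $P$ is a maximal set $D$ with $[q,r]\cap P=\emptyset$ for all $q,r\in D$.

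An automorphism of a real pretree is *elliptic* if it fixes a point. Otherwise it is *loxodromic*, and its *axis* is the maximal arc it preserves. An action is *rigid* if no elliptic element preserves a direction at its fixed set. It is *minimal* if there is no proper nonempty invariant convex subset. We write $G_p$ for the stabilizer of $p$.

Let $F$ be a free group of finite rank $N\ge1$, and let $\phi\in\operatorname{Aut}(F)$. Suppose $F$ acts on a real pretree and $f$ is a $\phi$-equivariant automorphism, meaning $f(gp)=\phi(g)f(p)$. Then $f$ is *$F$-expanding* if every $\gamma=hf^k$ with $h\in F$ and $k\geq1$ satisfies one of the following.

- $\gamma$ is loxodromic, and its axis is not the axis of a loxodromic element of $F$.
- $\gamma$ has a unique fixed point $p$ and *expands at $p$*. This means that one can choose an interval $(p,q_O]$ in each $G_p$-orbit $O$ of directions at $p$, so that each $(p,q_O]$ is properly contained in a $G_p$-translate of some $\gamma(p,q_{O'}]$.

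Let $\mathcal G$ be a $[\phi]$-invariant proper free factor system, possibly empty. Let $\|g\|$ denote translation length in a free splitting whose nontrivial vertex stabilizers are the conjugates of the factors in $\mathcal G$. An element $g$ *grows exponentially* (rel. $\mathcal G$) if $\liminf\|\phi^n(g)\|^{1/n}>1$, and *grows polynomially* otherwise. The choice of splitting does not matter, since any two admit equivariant Lipschitz maps in both directions. An automorphism is *polynomially growing* if every element grows polynomially.

**Theorem** (Mutanguha [M1, Theorem III.3]). *There is a real pretree $T$ with the following properties.*

1. *$F$ acts on $T$ minimally and rigidly, with trivial arc stabilizers.*
2. *There is a $\phi$-equivariant $F$-expanding automorphism $f$ of $T$.*
3. *An element of $F$ is loxodromic if and only if it grows exponentially rel. $\mathcal G$.*
4. *The nontrivial point stabilizers are the maximal nontrivial subgroups consisting of polynomially growing elements. Their conjugacy classes thus form a canonical $[\phi]$-invariant system $\mathcal H$, and any restriction of $\phi$ to $\mathcal H$ is polynomially growing rel. $\mathcal G$. If $\phi$ is polynomially growing, then $T$ is a point and $\mathcal H=\{[F]\}$. Otherwise*
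$$c(\mathcal H):=\sum_{[H]\in\mathcal H}(2\operatorname{rank}H-1)\le 2N-2<c(F)=2N-1,$$
*so $\mathcal H$ is finite and its groups have rank less than $N$.*

**Previous work.** An exponentially growing automorphism has an invariant $\mathbb R$-tree with an expanding homothety [LL]. Levitt [L] applied this repeatedly to point stabilizers to obtain the polynomially growing subgroups.

Mutanguha [M1] constructs such a hierarchy of $\mathbb R$-trees from train tracks. He uses Culler–Morgan limits, Lustig's theorem on their arc stabilizers, a first blow-up construction, and the Gaboriau–Levitt index inequality [GL]. A second blow-up construction assembles the hierarchy into a pretree, with attaching points found by the contraction mapping theorem. An appendix extends the index inequality to pretrees.

The sequel [M2] proves that the resulting pretree is independent of choices. Both [M2] and the recent paper [DGGMU] build on the same blow-up construction. I know of no other proof of the theorem.

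**What is new.** The theorem is Mutanguha's; the construction and proof below are new. They use no $\mathbb R$-tree theory, no induction over subgroups, no blow-ups and no index theorem. These are replaced by one elementary estimate, Lemma 1, which gives the pretree axioms, realness and the description of axes. Independence of choices is almost immediate (§8). We neither use nor claim an isomorphism between our pretree and that of [M1].

The only results quoted about automorphisms are bounded cancellation and the existence of relative train track maps. We apply the classical filtered form of the latter once, where [M1] applies an irreducible form repeatedly.

**Borrowed ideas.** Comparing orbits by their divergence in a universal cover is the idea of Handel's global shadowing [H]. It also underlies the flaring condition of Bestvina and Feighn [BF]. The persistence of long legal segments, which is Case 1 of Lemma 1, is a standard argument from [BFH1]. The count in §7 is a shortened form of the Euler characteristic argument of [GL], and we prove it in full.

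## 2. The input

**Relative train tracks** ([BH, Theorem 5.12 and Lemma 5.8]; for realizing $\mathcal G$, see [BFH2, Lemma 2.6.7] or [FH, Theorem 2.19]). The outer class of $\phi$ is represented by a homotopy equivalence of a finite graph $\Gamma$ that sends vertices to vertices and edges linearly to reduced edge paths. There are invariant subgraphs
$$\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_R=\Gamma,$$
where the noncontractible components of $\Gamma_0$ represent $\mathcal G$. The edges of $\Gamma_r$ not in $\Gamma_{r-1}$ have *height $r$*. Each $r\geq1$ is of one of two types.

- *Non-exponential.* The image of each edge of height $r$ crosses edges of height $r$ at most once in total.
- *Exponential.* There are $\lambda_r>1$ and positive (Perron–Frobenius) weights on the edges of height $r$, all other edges having weight zero, with the following property. The tightened image of an $r$-legal edge path is $r$-legal and has $\lambda_r$ times its weight.

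Here an $r$-legal path is a reduced path in $\Gamma_r$ whose illegal turns all lie in $\Gamma_{r-1}$. From this definition we need only that edges of $\Gamma_r$, and subpaths of $r$-legal paths, are $r$-legal.

**Bounded cancellation** ([C]; see [BFH2, Lemma 2.3.1]). A lift of this map to the universal cover sends every segment into a uniformly bounded neighbourhood of the segment joining the images of its endpoints.

In the universal cover, collapse each component of the preimage of $\Gamma_0$ to a point. This gives a simplicial $F$-tree $(S,d)$ with unit edges and trivial edge stabilizers. Its nontrivial vertex stabilizers are given by $\mathcal G$, and we compute $\|\cdot\|$ in $S$.

The $\phi$-equivariant lift descends to a $\phi$-equivariant $L$-Lipschitz map $\tau:S\to S$, for some $L$. Collapsing sends segments onto segments, so there is an integer $B$ with
$$\tau[u,v]\subset N_B[\tau u,\tau v]\qquad(u,v\in S),$$
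where $N_B$ denotes the closed $B$-neighbourhood.

We treat the two types of height uniformly. Consider segments of $S$ whose endpoints are vertices.

- If $r$ is exponential, call such a segment *$r$-legal* if it is the image of a lift of an $r$-legal path. Let $w_r$ be its weight.
- If $r$ is non-exponential, call it *$r$-legal* if its edges have height at most $r$ and at most one has height $r$. Let $w_r$ count its edges of height $r$.

After scaling, the $w_r$-weight of each edge of height $r$ lies in $[1,W]$, for some $W$. There is then $\lambda>1$ such that for every $r$:

- **(a)** Edges of height at most $r$, and subsegments of $r$-legal segments, are $r$-legal.
- **(b)** If $[u,v]$ is $r$-legal, so is $[\tau u,\tau v]$.
- **(c)** If $[u,v]$ is $r$-legal and $w_r[u,v]>1$, then $w_r[\tau u,\tau v]\ge\lambda\, w_r[u,v]$.

Write $m(x,y,z)$ for the median of three points of $S$, so that $d(z,[x,y])=d(z,m(x,y,z))$. We use the following facts about trees without comment.

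- Moving the endpoints of a segment by at most $E$ moves the segment, and its midpoint, by at most $E$.
- If $u$ and $v$ are within $E$ of a closed subtree, then $[u,v]$ lies in it, except for length at most $E$ at each end.
- The distance to a nonempty intersection of finitely many segments is the largest of the distances to those segments.

## 3. Divergence of pseudo-orbits

A *$K$-pseudo-orbit* is a sequence $x=(x_n)_{n\ge0}$ of points of $S$ with $d(\tau x_n,x_{n+1})\le K$ for all $n$. A *pseudo-orbit* is a $K$-pseudo-orbit for some $K$. For $K$-pseudo-orbits $x,y$, bounded cancellation gives
$$\tau[x_n,y_n]\subset N_{B+K}[x_{n+1},y_{n+1}].\tag{1}$$
Applying (1) to the three sides of a triangle shows that *the termwise median of three $K$-pseudo-orbits is a $(B+K)$-pseudo-orbit*.

Call a nonnegative sequence *small* if it is bounded by a polynomial in $n$. Call it *large* if it is eventually at least $c\lambda^n$ for some $c>0$.

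**Lemma 1.** *For every $K$ there is $C$ with the following property. If $x,y$ are $K$-pseudo-orbits and $\delta_n=d(x_n,y_n)$, then either $(\delta_n)$ is large, or*
$$\delta_n\le C(1+\delta_0)(1+n)^R\quad\text{for all }n.$$

*Proof.* Moving each term to a nearest vertex changes $\delta_n$ by at most $1$ and $K$ by at most $(L+1)/2$. So we may assume that all terms are vertices and that $K$ is an integer. Put $I_n=[x_n,y_n]$, and choose $D\ge1$ with $(\lambda-1)D\ge 2W(B+K)$.

*Case 1: for some $n$ and $r$, the segment $I_n$ contains an $r$-legal segment $[u,v]$ of weight $w>D$.* Delete $B+K$ edges from each end of $[\tau u,\tau v]$. By (1) and (a)–(c), what remains is an $r$-legal subsegment of $I_{n+1}$ of weight
$$w'\ge\lambda w-2W(B+K).$$
Hence $w'-D\ge\lambda(w-D)$. Iterating shows that $(\delta_n)$ is large.

*Case 2: for all $n$ and $r$, every $r$-legal subsegment of $I_n$ has weight at most $D$.* Let $b_r(n)$ be the number of edges of $I_n$ of height greater than $r$. Thus $b_R(n)=0$ and $b_0(n)=\delta_n$.

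For $r\ge1$, cut $I_n$ into $r$-legal segments and single edges of height greater than $r$. Let $s_r(n)$ be the least possible number of $r$-legal pieces. By (b), $I_{n+1}$ is covered by $s_r(n)$ $r$-legal segments and at most $Lb_r(n)+2K$ further edges. By (a), we may trim this cover to a decomposition of $I_{n+1}$. Therefore
$$s_r(0)\le\delta_0,\qquad s_r(n+1)\le s_r(n)+Lb_r(n)+2K.$$
Each $r$-legal piece has at most $D$ edges of height $r$, so
$$b_{r-1}(n)\le b_r(n)+Ds_r(n)\le b_r(n)+D\Big(\delta_0+2Kn+L\sum_{j<n}b_r(j)\Big).$$
Downward induction on $r$ gives $b_r(n)\le C_r(1+\delta_0)(1+n)^{R-r}$, with $C_r$ independent of $x$ and $y$. Take $r=0$. ∎

## 4. The pretree

Let $X$ be the set of pseudo-orbits, where $x$ and $y$ are identified if $d(x_n,y_n)$ is small. We use the same letter for a pseudo-orbit and its class. Define intervals in $X$ by
$$z\in[x,y]\iff d(z_n,[x_n,y_n])\text{ is small}.$$
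Intervals and termwise medians are well defined on $X$. Moreover, $z\in[x,y]$ if and only if $z=m(x,y,z)$ in $X$. In particular, every point of $[x,y]$ has a representative with $z_n\in[x_n,y_n]$ for all $n$.

Applying Lemma 1 to $z$ and $m(x,y,z)$ has two consequences. First,
$$z_n\in[x_n,y_n]\text{ for infinitely many }n\ \Longrightarrow\ z\in[x,y].\tag{2}$$
Second, for each $K$ there is $C$ such that for all $K$-pseudo-orbits $x,y,z$,
$$z\in[x,y]\iff d(z_n,[x_n,y_n])\le C\big(1+d(z_0,[x_0,y_0])\big)(1+n)^R\ \text{ for all }n.\tag{3}$$

**Lemma 2.** *$X$ is a real pretree.*

*Proof.* Clearly $[x,y]=[y,x]\supset\{x,y\}$. Thinness follows from thinness in $S$ and (2). Linearity follows from the identity
$$d(y_n,z_n)=d(z_n,[x_n,y_n])+d(y_n,[x_n,z_n]).$$

Fix $x\ne y$ in $X$, and represent the points of $[x,y]$ on the segments $[x_n,y_n]$. If $u,v\in[x,y]$ are distinct, then by (2) and linearity, $u_n$ and $v_n$ eventually occur in a fixed strict order along $[x_n,y_n]$. Thus "$u\in[x,v]$" is a linear order on $[x,y]$, with least element $x$ and greatest element $y$. By (2) and linearity again, betweenness in this order is betweenness in $X$.

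Next we join $x$ to $y$ by a path of pseudo-orbits. Suppose both are $K$-pseudo-orbits, and let $l_n:[0,1]\to[x_n,y_n]$ be the linear parametrization. Put $c_0(t)=l_0(t)$. Obtain $c_{n+1}(t)$ by starting at $\tau c_n(t)$ and moving a distance $K$ towards $l_{n+1}(t)$, stopping on arrival. Each $c_n$ is continuous, each $c(t)$ is a $K$-pseudo-orbit, $c(0)=x$, and $c(1)=y$.

Put $\rho(t)=m(x,y,c(t))$. This is a $(B+K)$-pseudo-orbit whose terms depend continuously on $t$. For $u\in[x,y]$, the sets $\{t:\rho(t)\in[x,u]\}$ and $\{t:\rho(t)\in[u,y]\}$ are closed, by (3). So $\rho:[0,1]\to[x,y]$ is continuous for the order topology. Its image is connected and contains both ends, so it is onto.

Thus $[x,y]$ is a connected separable linear order with two distinct endpoints. By Cantor's characterization of the real line, it is order-isomorphic to $[0,1]$. ∎

For $g\in F$ write $g_n=\phi^n(g)$, and define
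$$(gx)_n=g_nx_n,\qquad (fx)_n=x_{n+1}.$$
Both operations preserve $K$-pseudo-orbits, with the same $K$. The first is an action of $F$ on $X$ by pretree-automorphisms. The shift $f$ is also an automorphism of $X$, because adding or deleting a first term affects neither smallness nor being a pseudo-orbit. Finally, $f(gx)=\phi(g)f(x)$.

## 5. Fixed points and axes

Fix $g\ne1$ and put $\ell_n=\|g_n\|$. Since $\mathcal G$ is invariant, either all $\ell_n$ vanish or all are at least $1$. Let $A_n\subset S$ be the unique fixed vertex of $g_n$ in the first case, and its axis in the second. Let $A(g)\subset X$ be the set of points having a representative with $a_n\in A_n$ for all $n$. This set is convex and $g$-invariant.

For a pseudo-orbit $x$, put $\pi x=m(g^{-1}x,x,gx)$. Its $n$th term is the projection of $x_n$ to $A_n$. (When $\ell_n=0$, this holds because neither $g_n$ nor $g_n^2$ fixes an edge.) Hence
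$$\pi x\in A(g)\cap[x,gx],\qquad d(x_n,g_nx_n)=\ell_n+2d(x_n,(\pi x)_n).\tag{4}$$
With $a=\pi x$ we have $\ell_n=d(a_n,(ga)_n)$. So by Lemma 1, $(\ell_n)$ is small if $g$ grows polynomially and large if $g$ grows exponentially.

**Lemma 3.**

1. *If $g$ grows polynomially, then $A(g)$ is a single point. It is the only fixed point of $g$, and it lies in $[x,gx]$ for every $x\in X$.*
2. *If $g$ grows exponentially, then $g$ fixes no point, and $A(g)=\bigcup_{k\geq1}[g^{-k}a,g^ka]$ for every $a\in A(g)$. This set is the only $g$-invariant arc.*

*In both cases, every nonempty $g$-invariant convex set contains $A(g)$.*

*Proof.* By (4), the fixed set of $g$ is $A(g)$ if $(\ell_n)$ is small, and is empty otherwise. Let $a,b$ be $K$-pseudo-orbits with $a_n,b_n\in A_n$ for all $n$, where $K$ is an integer.

*Suppose $(\ell_n)$ is small.* We must show that $a=b$ in $X$. This is clear if the $\ell_n$ vanish, so assume $\ell_n\ge1$. If $d(a_n,b_n)\le k\ell_n$ for an integer $k$, then $b_n\in[g_n^{-k}a_n,g_n^ka_n]$. Applying (1) to $g^{-k}a$ and $g^ka$ gives
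$$d(a_{n+1},b_{n+1})\le k\ell_{n+1}+B+2K\le(k+B+2K)\,\ell_{n+1}.$$
By induction, $d(a_n,b_n)\le(k_0+n(B+2K))\ell_n$ for some $k_0$. This is small, which proves part 1.

*Suppose $(\ell_n)$ is large*, and that $b\notin[g^{-k}a,g^ka]$ for every $k\geq1$. The points $a_n$, $b_n$ and $g_n^{\pm k}a_n$ lie on the line $A_n$. So (2) shows that for every $k\ge1$, one of $g^{\pm k}a$ lies in $[a,b]$. All these translates are $K$-pseudo-orbits, so (3) gives a constant $C$ independent of $k$ and $n$ with
$$k\ell_n-d(a_n,b_n)\le C(1+k\ell_0)(1+n)^R.$$
Divide by $k$ and let $k\to\infty$. We get $\ell_n\le C\ell_0(1+n)^R$, a contradiction. So $A(g)$ is the stated increasing union of intervals, and it is an arc.

In either case, a nonempty $g$-invariant convex set meets $A(g)$ by (4), and therefore contains it.

Finally, let $g$ grow exponentially, let $x$ lie in a $g$-invariant arc, and put $a=\pi x$. The points $x$, $g^{-1}a$ and $ga$ lie in this arc, so one of them equals their median. That median is $a$, and $g^{\pm1}a\ne a$. Hence $x=a\in A(g)$. ∎

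## 6. Proof of parts 1–3 of the theorem

Let $T$ be the intersection of all nonempty $F$-invariant convex subsets of $X$. By Lemma 3 it contains $A(g)$ for every $g\neq1$. So it is a nonempty real pretree on which $F$ acts minimally. The shift $f$ permutes the $F$-invariant convex sets, so $f(T)=T$.

Part 3 follows from Lemma 3. A nontrivial element fixes at most one point, so arc stabilizers are trivial. If $g\neq1$ fixes $p$, then $p\in[x,gx]$ for all $x$, so $g$ preserves no direction at $p$. This proves part 1.

For part 2, let $\gamma=hf^k$ with $h\in F$ and $k\ge1$. Thus $(\gamma x)_n=h_nx_{n+k}$.

**Fixed points.** We claim that
$$\gamma p=p,\quad q\ne p\quad\Longrightarrow\quad\gamma q\notin[p,q].\tag{5}$$
Put $\delta_n=d(p_n,q_n)$. If $\gamma p=p$ and $\gamma q\in[p,q]$, then
$$\delta_{n+k}=d((\gamma p)_n,(\gamma q)_n)\le\delta_n+\varepsilon_n$$
for a small sequence $(\varepsilon_n)$. Summing shows that $(\delta_n)$ is small, so $q=p$. This proves (5). In particular, $\gamma$ has at most one fixed point.

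**Expansion.** Suppose $\gamma p=p$. Then $\gamma$ normalizes $G_p$ and permutes the $G_p$-orbits of directions of $T$ at $p$. We treat each cycle of this permutation separately. Take an orbit $O$ in the cycle, a direction $D\in O$, and a point $q\in D$. Order $[p,q]$ with $p$ least. We will set $q_{\gamma^iO}=\gamma^iv_i$ for a strictly decreasing sequence $(v_i)$ in $(p,q]$. This ensures
$$(p,\gamma^{i+1}v_{i+1}]\subsetneq\gamma(p,\gamma^iv_i].$$
If the cycle is infinite, any such sequence indexed by $\mathbb Z$ will do.

If the cycle has length $j$, then $\eta=g\gamma^j$ preserves $D$ for some $g\in G_p$. Put $u=m(p,q,\eta q)$. Then $u\ne p$, since $q$ and $\eta q$ lie in $D$. Both $u$ and $\eta^{-1}u$ lie in $(p,q]$, and (5) applied to $\eta$ gives $\eta^{-1}u<u$. Choose
$$u=v_0>v_1>\dots>v_j=\eta^{-1}u,$$
and set $q_{\gamma^iO}=\gamma^iv_i$ for $0\le i<j$. The inclusion that closes the cycle is
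$$(p,v_0]=\eta(p,v_j]\subsetneq\eta(p,v_{j-1}]=g\gamma\,(p,\gamma^{j-1}v_{j-1}].$$
So $\gamma$ expands at $p$.

**Axes.** It remains to show that $\gamma$ cannot preserve the axis $A(g)$ of a loxodromic $g\in F$. Suppose it does. Then $g'=\gamma g\gamma^{-1}=h\phi^k(g)h^{-1}$ has the same axis. Let $A'_n$ be the axis of $g'_n$ in $S$. Its translation length is $\ell'_n=\ell_{n+k}$.

Take $a\in A(g)$. The points $a$, $g^3a$ and $g'^3a$ all lie in $A(g)=A(g')$. So their $n$th terms are within $\varepsilon_n$ of both $A_n$ and $A'_n$, for a small sequence $(\varepsilon_n)$. Hence, for large $n$, the intersection $A_n\cap A'_n$ has length at least
$$3\max(\ell_n,\ell'_n)-2\varepsilon_n>\ell_n+\ell'_n.$$
After inverting $g'_n$ if necessary, $g_ng'_n$ and $g'_ng_n$ agree on a nondegenerate segment of this intersection. Edge stabilizers of $S$ are trivial, so $g$ and $g'$ commute.

The automorphism $h\phi^k(\cdot)h^{-1}$ therefore preserves the maximal cyclic subgroup containing $g$, and so $g'=g^{\pm1}$. Then $\ell_{n+k}=\ell_n$ for all $n$, which contradicts exponential growth. This proves part 2.

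## 7. Proof of part 4

**The stabilizers.** Suppose that nontrivial elements $g,h$ fix $p,q$ respectively, and that $gh$ fixes a point $z$. Then $g^{-1}z=hz$ in $X$. By (4) and Lemma 3, $p_n$ is at small distance from the midpoint of $[z_n,g_n^{-1}z_n]$. Likewise, $q_n$ is at small distance from the midpoint of $[z_n,h_nz_n]$. Hence $p=q$.

So every nontrivial subgroup consisting of polynomially growing elements fixes a unique point of $T$. With part 3, this gives the stated description of the stabilizers. If $\phi$ is polynomially growing, then $F$ fixes a point, and $T$ is that point.

The system $\mathcal H$ is invariant because $\phi(G_p)=G_{f(p)}$. Each conjugate of a factor of $\mathcal G$ lies in one stabilizer and meets the others trivially. Growth rel. $\mathcal G$ in $G_p$ is computed in the minimal $G_p$-subtree of $S$, hence by $\|\cdot\|$. The $n$th iterate of a restriction of $\phi$ to $\mathcal H$ sends $g$ to an $F$-conjugate of $\phi^n(g)$. So every restriction is polynomially growing.

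**The count.** Suppose now that some element is loxodromic. Fix a basis $\alpha_1,\dots,\alpha_N$ of $F$. Let $\Sigma$ be the Schreier graph of the action: its vertex set is $T$, and there is an edge from $p$ to $\alpha_ip$ for each $p$ and $i$. Its components correspond to orbits, and $\pi_1(\Sigma,p)\cong G_p$.

For a graph $\Delta$, let $c(\Delta)$ be the sum of $2\operatorname{rank}\pi_1(Q)-1$ over the components $Q$ that are not trees. Then $c(\mathcal H)=c(\Sigma)$. It suffices to show:

> Every finite subgraph $\Delta_0\subset\Sigma$ lies in a finite subgraph $\Delta$ with $c(\Delta)\le2N-2$.

Indeed, if $c(\Sigma)>2N-2$, choose $\Delta_0$ with $c(\Delta_0)>2N-2$ and with its components in distinct components of $\Sigma$. Then $c(\Delta)\geq c(\Delta_0)$ for every $\Delta\supset\Delta_0$.

We first record a fact about finite hulls. The identity $[x,y]\cap[x,z]=[x,m(x,y,z)]$ passes termwise from $S$ to $T$. So the convex hull $Y$ of a nonempty finite set is a finite tree, built by attaching one real interval at a time. By the same identity, a nonempty intersection of two such hulls is again one. For $p\in Y$, let $\nu_Y(p)$ be the number of directions at $p$ that meet $Y$. As in any finite tree, including a single point,
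$$\sum_{p\in Y}(\nu_Y(p)-2)=-2.\tag{6}$$

Take $o$ on the axis of a loxodromic element $g$. By minimality, $T$ is the convex hull of $Fo$. Choose a ball $U$ about $1$ in $F$, containing $g^{\pm1}$ and the basis, so large that the hull $Y$ of $Uo$ contains the vertices of $\Delta_0$. Then $\nu_Y(o)\ge2$, and each $Y_i=Y\cap\alpha_i^{-1}Y$ is a finite tree containing $o$.

Choose a finite set $V\subset Y$ containing:

- $Uo$ and the vertices of $\Delta_0$;
- every $p\in Y$ with $\nu_Y(p)\ne2$;
- both $p$ and $\alpha_ip$, whenever $p\in Y_i$ and $\nu_{Y_i}(p)\ne2$.

Let $\Delta$ be the full subgraph of $\Sigma$ on $V$.

Define a second finite graph $\Delta'$. Its vertices are the pairs $(p,D)$, where $p\in V$ and $D$ is a direction at $p$ meeting $Y$. It has an edge from $(p,D)$ to $(\alpha_ip,\alpha_iD)$ whenever both are vertices. The projection $\Delta'\to\Delta$ is an immersion. A cycle in $\Delta'$ would spell a nontrivial reduced word fixing a point and a direction at that point. By part 1, $\Delta'$ is therefore a forest.

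There are $\nu_Y(p)$ vertices over $p$, and $\nu_{Y_i}(p)$ edges over the edge from $p$ to $\alpha_ip$. By (6) and the choice of $V$,
$$\chi(\Delta')-2\chi(\Delta)=\sum_{p\in Y}(\nu_Y(p)-2)-\sum_{i=1}^N\sum_{p\in Y_i}(\nu_{Y_i}(p)-2)=2N-2.\tag{7}$$

Let $Q$ be a component of $\Delta$, and let $Q'$ be its preimage. Since $Q'$ is a nonempty forest,
$$\chi(Q')-2\chi(Q)\ge2\operatorname{rank}\pi_1(Q)-1.$$

When $Q$ is a tree, we improve the right side to $0$. The leaves of $Y$ lie in $Uo$, and $Uo$ lies in the component of $\Delta$ containing $o$. So every component $Q$ has a vertex $p$ with $\nu_Y(p)\ge2$. If $Q$ is a tree, the immersion $Q'\to Q$ is injective on each component of $Q'$. Hence $Q'$ has at least two components, and $\chi(Q')-2\chi(Q)\ge0$.

Summing over $Q$ and using (7) gives $c(\Delta)\le2N-2$. This completes the proof of the theorem. ∎

## 8. Independence of choices

The train track properties were used only to prove Lemma 1. The definition of $X$ makes sense for any cocompact free splitting $S'$ with vertex groups $\mathcal G$, and any $\phi$-equivariant Lipschitz map $\tau':S'\to S'$. Call the result $X'$.

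Choose equivariant Lipschitz maps $j:S\to S'$ and $j':S'\to S$. By cocompactness, $j'j$ and $jj'$ are at bounded distance from the identity, and $j\tau$ is at bounded distance from $\tau'j$. So $j$ and $j'$ are coarsely inverse quasi-isometries of trees. They preserve pseudo-orbits and small distances, and they preserve segments up to bounded error.

Applied termwise, they give an $F$-equivariant isomorphism $X\cong X'$ commuting with the shifts. Thus $(T,f)$ depends, up to equivariant isomorphism, only on $\phi$ and $\mathcal G$.
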